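\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{eqnarray}}
\newcommand{\eeq}{\end{eqnarray}}
\newcommand{\nnn}{\nonumber \\}
\newcommand{\Zbf}{{\bf Z}}
\newcommand{\Fbf}{{\bf F}_3}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\myref}[1]{(\ref{#1})}
\newcommand{\bfe}[1]{\vspace{5pt} {\bf #1 \hspace{1pt}}}
\newcommand{\tJ}{{\tilde J}}
\newcommand{\nperp}{\not\perp}

\begin{document}

\begin{titlepage}

\hfill Claude. Autonomous unpublished manuscript

\vspace{0.45in}

\begin{center}
{\bf \Large Lack of three-family trinification in symmetric \\ \vskip 5pt
and asymmetric $Z_3$ heterotic orbifolds}
\end{center}

\vspace{0.3in}

\begin{abstract}
We study trinification at affine level 1 in all ${\cal N}=1$ $Z_3$
orbifolds of the toroidally compactified heterotic string. The Narain
lattice, the Wilson lines and the left-moving twist are arbitrary, and
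$SU(3)^3$ may be part of a larger gauge group. We prove that a
three-family trinification spectrum contains at most one conjugate
bifundamental. Two are needed to reach
$SU(3)_c \times SU(2)_L \times U(1)_Y$ along a D-flat direction.
The result is sharp in two respects: we construct an asymmetric
orbifold with three families and one Higgs pair, and another with four
families and two complete $27+\overline{27}$ pairs.
\end{abstract}

\end{titlepage}

\bfe{Introduction.}
This letter takes up a problem raised by Giedt \cite{Giedt}.
He computed the spectra of the five symmetric $Z_3$ orbifolds of the
$SO(32)$ string that have one discrete Wilson line and an $SU(3)^3$
gauge factor. None has the Higgs representations ({\it reprs}) required
for trinification \cite{Glashow,LPS}, and he observed that the
$E_8\times E_8$ models of \cite{Kim03} share this defect. He left open
whether it can be cured by embedding $SU(3)^3$ in a larger gauge group.

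Kim subsequently stated, without proof, that no choice of Wilson lines
in the $E_8\times E_8$ orbifold directly gives the spectrum
$27+27+\overline{27}$ \cite{Kim04}. He turned instead to a diagonal,
level 2, subgroup of $SU(3)^6$. All of this work concerns symmetric
orbifolds. Asymmetric $Z_3$ orbifolds \cite{NSV,IMNQ} are much less
constrained, since their twisted states can carry larger charges.
Beye, Kobayashi and Kuwakino have used them to build three-generation
standard-like and left-right models \cite{BKK}. We know of no earlier
determination of whether they allow trinification.

Here we settle the level 1 question for all $Z_3$ orbifolds at once.
Higgs pairs do occur in asymmetric orbifolds, so the obstruction of
\cite{Giedt} does not persist in its original form. What persists is an
incompatibility between a complete Higgs sector and {\it three}
families. To prove this we associate an $E_6$ spectrum with each model,
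and count its $27$'s by means of a root system reduced modulo 3.
We end with two models which show that the result cannot be improved.

\bfe{Requirements for trinification.}
In the notation of \cite{Giedt}, a family is the $27$ of $E_6$,
decomposed under $SU(3)^3$ into
\beq
\Xi_1=(3,\bar 3,1), \qquad \Xi_2=(\bar 3,1,3), \qquad
\Xi_3=(1,3,\bar 3).
\label{fam}
\eeq
Let $N_i$ and $\bar N_i$ be the numbers of massless chiral multiplets
in $\Xi_i$ and in its conjugate $\Xi_i^c$. Multiplicities due to other
gauge factors are included. The model has $n$ families if
$N_i-\bar N_i=n$ for $i=1,2,3$. Our main result is the following.

\vspace{5pt}
\noindent
{\bf Theorem.} {\it Consider an ${\cal N}=1$ $Z_3$ orbifold of a Narain
compactification of the heterotic string, and a level 1 $SU(3)^3$
subgroup of its gauge group. Suppose that no massless state lies in
$(3,3,3)$ or its conjugate. If there are $n$ families, with $n\geq 3$
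odd, then}
\beq
\bar N_1+\bar N_2+\bar N_3\leq 1 .
\label{main}
\eeq

To see why this excludes trinification, recall that at level 1 the
massless matter of a chiral model is a $1$, $3$ or $\bar 3$ under each
factor. With the usual embedding of
$G_{SM}=SU(3)_c\times SU(2)_L\times U(1)_Y$, the only
$SU(3)^3$-charged fields that are neutral under $G_{SM}$ are the
components $\nu^c,N$ of $\Xi_3$, and their conjugates. Write their
vacuum expectation values ({\it vevs}) as $SU(3)_3$ vectors
$\phi_\alpha=(0,\nu^c_\alpha,N_\alpha)$ and $\bar\phi_\beta$.
D-flatness requires
\beq
\sum_\alpha \phi_\alpha\phi_\alpha^\dagger
-\sum_\beta \bar\phi_\beta^*\bar\phi_\beta^T \;\propto\; {\bf 1}.
\eeq
The first diagonal entry is zero, so the whole matrix vanishes.
If $\bar N_3\leq 1$, all the vevs are parallel and an
$SU(2)\subset SU(3)_3$ is unbroken. Breaking to $G_{SM}$ therefore
needs $\bar N_3\geq 2$.

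Nothing is lost by the hypothesis on $(3,3,3)$. Gauge bosons in this
repr extend $SU(3)^3$ to $E_6$. The matter then consists of $1$'s,
$27$'s and $\overline{27}$'s, whose $G_{SM}$-neutral components leave
$SU(5)$ unbroken. Matter in this repr is chiral, as we show below. It
contains quark doublets with $|Y|=5/6$, which have no partners in any
other allowed repr. Hence {\it no $Z_3$ orbifold has a level 1
trinification sector with three families, no chiral exotics, and a
D-flat direction that breaks it to $G_{SM}$.}

\bfe{Spectral analysis.}
We use the standard rules for asymmetric orbifolds
\cite{NSV,IMNQ,BKK}, which include the symmetric ones.
A toroidal compactification of either heterotic string is described by
an even self-dual lattice $\Gamma$ of signature $(22,6)$. The orbifold
is defined by an automorphism $\theta$ of order 3 and a shift $V$.
For ${\cal N}=1$ supersymmetry the right-moving twist is
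$\frac13(1,1,-2)$. Let $\theta$ rotate $k$ complex planes of the
left-movers. The invariant lattice $I\subset\Gamma$ is then even and
positive definite, of rank $22-2k$. With $|I^*/I|=3^d$, one has
\beq
3I^*\subset I, \quad 3V\in I, \quad
V^2+\frac{2k}{9}\in\frac23\Zbf, \quad
D\equiv 3^{(3+k-d)/2}\in\Zbf .
\label{data}
\eeq
Symmetric orbifolds with discrete Wilson lines have $k=3$, and those
with continuous Wilson lines have $k>3$.

The roots $P\in I$ with $P\cdot V\in\Zbf$ give gauge multiplets.
Left-handed matter comes from
\beq
\mbox{untwisted, 3 copies:} && P\in I, \quad P^2=2, \quad
P\cdot V=\tfrac13 \bmod 1; \nnn
\mbox{twisted, $D$ copies:} && p\in I^*+V, \quad
p^2=2-\tfrac{2k}{9}-2N_L .
\label{spec}
\eeq
Here $N_L$ is the oscillator number. Non-invariant roots of $\Gamma$
are dealt with below. If $V\in I^*$ there is no chiral matter, so we
assume $V\notin I^*$.

The roots of $SU(3)^3$ span a lattice $A_2^3\subset I$ that has integer
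products with $V$.\footnote{This is no restriction at level 1. Choose a
Cartan subalgebra of the orbifold gauge algebra containing that of
$SU(3)^3$. Its centralizer in the Narain gauge algebra is a Cartan
subalgebra stable under the orbifold action (\cite{Kac}, Lemma~8.1).
When we bosonize with respect to it, the level 1 roots have norm 2 and
lie in the invariant directions, so they belong to $I$.}
A weight $\mu$ of $(3,3,3)$ has norm 2, so a massless state in this
repr has momentum exactly $\mu$. Since $V\notin I^*$, the rules
\myref{spec} cannot supply both $\mu$ and $-\mu$ as matter. This is
the chirality claimed above.

A bifundamental weight $w$ has norm $4/3$, so a bifundamental state has
$N_L=0$. We count the multiplets by counting momenta $w+Q$, with $w$
fixed and $Q\perp A_2^3$. Two distinct roots $w+Q$, $w+Q'$ of $\Gamma$
have an integer product, and $Q^2=Q'^2=2/3$. This forces
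$Q\cdot Q'=-1/3$, so there are at most three such
roots.\footnote{Ardakanian \cite{Ard} has given a bound of this kind
for Standard Model reprs at a fixed point.}

Suppose that one of these roots, $P$, is not invariant. Then
$P\cdot\theta P\leq 1$, so its non-invariant part has norm at least
$2/3$. Its projection to $I^*$ is therefore exactly $w$. The three
roots are $P,\theta P,\theta^2P$, and they give one state of each
orbifold phase. Also, since $w\in I^*$, the twisted momenta $w+Q$ and
$-w+Q$ occur together. The net number of this bifundamental would be
zero. Thus for $n\neq 0$ the rules \myref{spec} give all of the reprs
\myref{fam} and their conjugates.

For $k\geq3$ the situation is simple. A twisted bifundamental has
$Q=0$, and $w,-w$ cannot both be twisted because $V\notin I^*$. A
twisted $\pm w$ cannot accompany an untwisted $\mp w+Q$, because their
product is $-4/3$ rather than $1/3 \bmod 1$. If $\Xi_i$ and $\Xi_i^c$
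are both untwisted, there are roots $P=w+Q$, $P'=w+Q'$ with opposite
phases. The third root $3w-P-P'$ is then a gauge boson, and the net
number is zero. This accounts for the strict chirality seen in
\cite{Giedt}. The argument fails for $k<3$, and the rest of the proof
is needed for that case.

\bfe{Reduction to an $E_6$ spectrum.}
We use only the conditions \myref{data} and the rules \myref{spec}.
For an even lattice $L$ with $3L^*\subset L$, all norms in $L^*$ lie in
$\frac23\Zbf$. The group $L^*/L$ is a vector space over $\Fbf$ with the
nondegenerate form
\beq
\ip{x,x'}=3\,x\cdot x' \bmod 3 .
\eeq
Norms $0$, $2/3$, $4/3$ mod 2 correspond to $\ip{x,x}=0$, $-1$, $1$.
In particular, the null classes are those of even norm.
We will use the gluing of lattices \cite{CS} and Milgram's formula
\cite{MH}, valid for any even positive definite $L$:
\beq
\sum_{x\in L^*/L}e^{i\pi x^2}
=|L^*/L|^{1/2}\,e^{2\pi i\,{\rm rank}(L)/8}.
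\label{milg}
\eeq
When $3L^*\subset L$, it shows that the form is fixed by its dimension
and by the rank of $L$ mod 8. If the rank is a multiple of 8, the form
is a sum of hyperbolic planes.

{\it Step 1: removing the left-moving twist.}
Let $k\geq1$ and let $\alpha$ be a root of a new lattice $A_2$. The
coset $\alpha/3+A_2^*$ has three vectors of norm $2/9$, one in each
class mod $A_2$. Its other vectors have norm at least $8/9$, which is
too large for a bifundamental. Put $k'=k-1$ and $V'=(V,\alpha/3)$.

If $D\geq3$, take $I'=I\oplus A_2$. Then \myref{data} holds with
$D'=D/3$. Each twisted bifundamental momentum is replaced by three, so
$N_i$ and $\bar N_i$ are unchanged.

If $D=1$, then $d\geq4$, so there is a $\gamma\in I^*$ of norm $4/3$
mod 2. Take $I'=(I\oplus A_2)+\Zbf(\gamma,\omega)$, with $\omega$ a
triplet weight. Then \myref{data} holds with $D'=1$. Each vector of
$I^*$ pairs with exactly one class of $A_2^*/A_2$ in $I'^*$, so the
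twisted counts are unchanged. Any new bifundamental roots have the form
$\pm(w,\omega')$, where $\omega'$ runs over a triplet. These take each
phase once, and add equally to $N_i$ and $\bar N_i$.

In either case $n$ is preserved and no $\bar N_i$ decreases. Also
$\mu\notin I'$ and $\pm\mu\notin I'^*+V'$. By iteration, it suffices to
prove the theorem for $k=0$.

For $k=0$ put $J=\{P\in I: P\cdot V\in\Zbf\}$, so that
$J^*=I^*+\Zbf V$ and $3J^*\subset J$. The space $J^*/J$ has dimension 5
with $D=1$, or dimension 3 with $D=3$. The vectors of $I$ with
$P\cdot V=1/3$ mod 1 form a nonzero null class $u$. The matter is given
by the vectors $p\in J^*$ of norm 2 with
\beq
p\in u \quad (\mbox{3 copies}), \qquad {\rm or} \qquad
\ip{p,u}=1 \quad (\mbox{$D$ copies}).
\label{rule}
\eeq

{\it Step 2: adjoining the $E_6$ roots.}
Define the even lattice
\beq
\tJ=\{P\in J: P\cdot\mu\in\Zbf\}+\Zbf\mu .
\eeq
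It contains $A_2^3+\Zbf\mu=E_6$. We claim that \myref{rule}, applied to
$\tJ$, gives
\beq
n_+=\sum_i N_i \quad 27\mbox{'s}, \qquad
n_-=\sum_i \bar N_i \quad \overline{27}\mbox{'s}.
\eeq

If $\mu\notin J^*$, then $\tJ$ is a neighbor of $J$ in the sense of
Kneser \cite{CS}, and
$\tJ^*=\{p\in J^*:p\cdot\mu\in\Zbf\}+\Zbf\mu$. The vectors common to
$J^*$ and $\tJ^*$ identify $J^*/J$ isometrically with $\tJ^*/\tJ$. Of
the three bifundamentals in each $27$ of $\tJ^*$, exactly one lies in
$J^*$, and it has the same class. The claim follows.

If $\mu\in J^*$, the hypothesis of the theorem says that $\mu$ and $u$
are independent, orthogonal null classes. Hence $J^*/J$ has dimension 5,
and $\tJ^*/\tJ$ has dimension 3. A twisted $27$ of $\tJ^*$ gives all
three bifundamentals of $J^*$, once each. An untwisted $27$ gives
exactly one of them, three times. The claim again follows, with $D=3$
for $\tJ$.

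Since $n_+-n_-=3n$, the theorem is a consequence of the following
statement, which we now prove.
\beq
\mbox{\it If $n_-\geq2$, then $n_+-n_-$ is even or at most 8.}
\label{claim}
\eeq

\bfe{Counting the 27's.}
Let $H$ be the rank 16 lattice orthogonal to $E_6$ in $\tJ$. Since
$H^*$ is the projection of $\tJ^*$, we have $3H^*\subset H$. Thus
$M=\sqrt3H^*$ is an even lattice. Its norm 2 vectors form a simply
laced root system $R$. The momentum of a $27$ or $\overline{27}$ is
$(\pm w,r/\sqrt3)$ with $r\in R$.

We identify $F=H^*/H$ with a quotient of $M$, so that
$\ip{r,r'}=r\cdot r'$ mod 3. By \myref{milg}, $F$ is a sum of hyperbolic
planes. From now on $\perp$ refers to this form. We call $x\in F$ a
{\it unit} if $\ip{x,x}=-1$. Every root is a unit.

Let $m(x)$ be the number of roots in the class $x$. Two distinct roots
$r,r'$ in one class have $r\cdot r'=-1$, and then $-r-r'$ is in that
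class too. Any further root has congruent products with these three,
and the products sum to zero. It is therefore orthogonal to them, or is
the negative of one of them. So $m(x)\in\{0,1,3\}$, and a class with
$m(x)=3$ belongs to an $A_2$ component of $R$.

There are two ways in which $E_6$ can sit in $\tJ$.

{\it The split case} is $\tJ=E_6\oplus H$. Here $\dim F=4$ with $D=1$,
or $\dim F=2$ with $D=3$. Write $u=(\epsilon w,v/\sqrt3)$. If
$\epsilon=0$, then \myref{rule} gives $n_+=n_-$. If $\epsilon=\pm1$,
then $v$ is a unit and
\beq
n_\epsilon=D\,\#\{r: r\perp v\}+3m(v), \qquad
n_{-\epsilon}=D\,\#\{r:\ip{r,v}=-1\}.
\label{split}
\eeq

{\it The glued case} is $\tJ=(E_6\oplus H)+\Zbf(w,g/\sqrt3)$, with $g$ a
unit. Here $\dim F=6$ with $D=1$, or $\dim F=4$ with $D=3$. The vector
$(\sigma w,r/\sqrt3)$ lies in $\tJ^*$ if $\sigma=-\ip{r,g}$, and its
class is $r-\sigma g\in g^\perp$. So $u$ is a nonzero null vector of
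$g^\perp$. The units $x=g+u$ and $y=g-u$ satisfy $x\neq\pm y$ and
$\ip{x,y}=-1$. Counting pairs of opposite roots, \myref{rule} becomes
\beq
n_+ &=& D\,\#\{\pm r: r\perp x,\ r\nperp y\}+3m(x), \nnn
n_- &=& D\,\#\{\pm r: r\perp y,\ r\nperp x\}+3m(y).
\label{glued}
\eeq

We may assume that $n_+$ and $n_-$ are both nonzero, since otherwise
\myref{claim} is trivial.

{\it Dimension 2.} A hyperbolic plane has only one line of units. Thus
\myref{split} gives $n_+=n_-=3m(v)$.

{\it Dimension 4.} The form is ${\rm diag}(-1,-1,-1,-1)$, and the units
are the vectors with one or four nonzero entries. Their twelve lines
fall into three orthogonal frames. These are the coordinate axes, and
the lines with an even or an odd number of minus signs. Lines in
different frames are not orthogonal. Let $f_j$ be the number of root
pairs in frame $j$. Reflection in a root of one frame exchanges the
other two frames, so $f_1>0$ implies $f_2=f_3$, and cyclically.

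In the glued case, $x$ and $y$ lie in different frames, say 1 and 2.
Then $n_+=3f_1$ and $n_-=3f_2$. Both are nonzero, so they are equal.
In the split case, with $v$ in frame 1,
\beq
n_\epsilon=2f_1+m(v), \qquad n_{-\epsilon}=f_2+f_3+m(v).
\eeq
Now $n_\epsilon>0$ implies $f_1>0$. Hence $f_2=f_3$ and the difference
is even.

{\it Dimension 6, with all components of $R$ of type $A_1$ or $A_2$.}
Here $D=1$ and $\det F=-1$. Suppose first that $x$ is the class of a
root, lying in a component $C$. The other components are orthogonal to
$x$. If $y$ is also the class of a root, that root lies in $C$, and
\myref{glued} gives $n_+=n_-=3$. If it is not, only $C$ contributes to
$n_-$. At most one root pair of $C$ is orthogonal to $y$, since
otherwise all would be, including $x$. So $n_-\leq1$. In the same way,
$n_+\leq1$ if $y$ is the class of a root and $x$ is not.

Suppose then that $m(x)=m(y)=0$. Take a root $s$ that contributes to
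$n_-$. Its component has at most one root pair orthogonal to $x$, and
so contributes at most 1 to $n_+$. If four other components contributed
to $n_+$, we could choose a root orthogonal to $x$ from each. The
complement of these four roots in $F$ would be a hyperbolic plane
containing both $x$ and $s$. They would lie on its single line of
units, which contradicts $s\perp y$, $x\nperp y$. Therefore
$n_+\leq 1+3\cdot3$, and $n_-\geq2$ gives $n_+-n_-\leq8$.

{\it Dimension 6, with a larger component $C$.}
Modulo 3, the Cartan matrix of $C$ has rank at most 6. This leaves
$A_3,\ldots,A_6$, $D_4,D_5,D_6$ and $E_6$. The cases $A_6$ and $D_6$
have determinant $+1$ mod 3, so they do not fit in $F$.

The root lattices of $A_5$ and $E_6$ have a one-dimensional radical
mod 3, which must map to zero in $F$. Otherwise $F$ would contain the
nondegenerate part together with a hyperbolic plane. For $E_6$ this has
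dimension 7, and for $A_5$ it has dimension 6 and determinant $+1$.

Thus $C$ spans a nondegenerate subspace of $F$. The form on its
complement is fixed by the determinant, and is listed in
Table~\ref{tab1}. In every case the only units of the complement are
$\pm h_i$, where the $h_i$ are the basis vectors with
$\ip{h_i,h_i}=-1$. All roots outside $C$ lie in these classes. Put
$m_i=m(h_i)$, and define
\beq
\pi(x)=\#\{\pm r: r\perp x\}+3m(x).
\eeq
By \myref{glued},
\beq
n_+-n_-=\pi(x)-\pi(y), \qquad \pi(y)\geq n_- .
\label{diff}
\eeq

Let $x_C$ be the projection of $x$ to the span of $C$. If $x_C=0$, then
$x=\pm h_i$. The only roots not orthogonal to $x$ are then in the
classes $\pm x$, and \myref{glued} gives $n_-=0$. Likewise $y_C=0$
gives $n_+=0$. So both projections are nonzero.

Table~\ref{tab1} lists the remaining possibilities. In each row the
norm of $x-x_C$ is fixed by $\ip{x,x}=-1$, and this determines how many
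$h_i$ are orthogonal to $x$. The term $3m(x)$ equals 3 when $x=x_C$ is
a root, and vanishes otherwise.

\begin{table}
\begin{center}
{\small
\begin{tabular}{cccccl}
$C$ & Complement & $x_C$ & $\ip{x_C,x_C}$ & Pairs & $\pi(x)$ \\
\hline
$A_3=D_3$ & $(-1,-1,-1)$ & 1 & $1$ & 2 & $2+m_i$ \\
 & & 2 & $-1$ & 1 & $1$ or $4+m_1+m_2+m_3$ \\
 & & 3 & $0$ & 3 & $3+m_i+m_j$ \\
\hline
$D_4$ & $(-1,1)$ & 1 or 4 & $1$ & 6 & $6+m_1$ \\
 & & 2 & $-1$ & 3 & $3$ or $6+m_1$ \\
 & & 3 & $0$ & 3 & $3$ \\
\hline
$D_5$ & $(-1)$ & 2 & $-1$ & 7 & $10+m_1$ \\
 & & 3 & $0$ & 5 & $5$ \\
 & & 5 & $-1$ & 10 & $10+m_1$ \\
\hline
$A_4$ & $(-1,-1)$ & $4+1$ & $-1$ & 6 & $6+m_1+m_2$ \\
 & & $3+1+1$ & $-1$ & 3 & $6+m_1+m_2$ \\
 & & $3+2$ & $0$ & 4 & $4+m_i$ \\
 & & $2+2+1$ & $1$ & 2 & $2$ \\
\hline
$A_5$ & $(-1,-1)$ & $4+1+1$ & $-1$ & 6 & $9+m_1+m_2$ \\
 & & $3+3$ & $0$ & 6 & $6+m_i$ \\
 & & $2+2+2$ & $1$ & 3 & $3$ \\
\hline
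$E_6$ & $(-1)$ & root & $-1$ & 15 & $18+m_1$ \\
 & & null & $0$ & 9 & $9$ \\
\hline
\end{tabular}}
\caption{Values of $\pi(x)$ for units with $x_C\neq0$. The complement
is given as a diagonal form. For $D_l$, $x_C\in\Fbf^l$ is labeled by
its number of nonzero entries. For $A_4$ and $A_5$, it is a vector with
zero coordinate sum, labeled by the multiplicities of equal entries.
``Pairs'' is the number of root pairs of $C$ orthogonal to $x_C$. For
$E_6$ these form $A_5$ or $A_2^3$.
\label{tab1}}
\end{center}
\end{table}

We now apply \myref{diff}, with $m_i\in\{0,1,3\}$ and $\pi(y)\geq2$.
For $A_3$, $D_4$ and $D_5$, every difference is at most 8. For the
other three components, the only differences that can exceed 8 are
\beq
A_4:\ 4+m_1+m_2, \qquad A_5:\ 6+m_1+m_2, \qquad E_6:\ 9+m_1 .
\eeq
Each of these is at most 8, or equal to 10 or 12, with two exceptions.
The value 9 arises if the whole root system is $R=E_6$, or
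$R=A_5\oplus A_2$. It remains to show that no lattice $H$ has either
root system.

Let $S\subset H^*$ be spanned by $R/\sqrt3$. It is primitive in $H^*$,
because $E_6$ has no proper even overlattice and those of
$A_5\oplus A_2$ have more roots. We have $\det S=3^{-5}j$, with $j=1$
or $2$ respectively. The image of $S$ in $F$ has dimension 5, and its
complement is spanned by a unit $h$ with $m(h)=0$.

Put $H_0=S\cap H$, which has index $3^5$ in $S$, and let $H_1$ be the
lattice orthogonal to $S$ in $H$. By primitivity, $H$ projects onto
$S^*$. Since $\det H=3^6$,
\beq
\det H_0=3^5j, \qquad [H:H_0\oplus H_1]=[S^*:H_0]=j, \qquad
\det H_1=3j .
\eeq
As $j$ is prime to 3, the elements of order 3 in $H_1^*/H_1$ lie in
$H^*$. They represent $\pm h$ and have norm $2/3$ mod 2. When $j=2$,
$H_1$ has rank 9, and \myref{milg} shows that the element of order 2
has norm $3/2$ mod 2.

Consequently $H_1$ can be glued to $E_6$ (for $j=1$), or to
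$E_6\oplus A_1$ (for $j=2$), to give an even self-dual lattice of rank
16. There are two such lattices \cite{CS}, and only $E_8\oplus E_8$
contains $E_6$. Thus $H_1$ is $A_2\oplus E_8$, or the orthogonal
complement of a root in $A_2\oplus E_8$. In either case a triplet
weight of this $A_2$ lies in $H_1^*$, because every root is orthogonal
to one such weight. It has order 3 and norm $2/3$, so $m(h)\neq0$.
This contradiction proves \myref{claim}, and with it the theorem.

\bfe{Models with Higgs pairs.}
We now give two models with $k=0$ and $D=1$. It is enough to specify an
even rank 22 lattice $J$ with $J^*/J\simeq\Fbf^5$, and a nonzero null
class $u$. Indeed, by \myref{milg} the lattice $I=J+\Zbf u$ has the
same form on $I^*/I$ as $A_2^3$. It can therefore be glued to a
right-moving $A_2^3$ to give $\Gamma$. The rotation of each
right-moving $A_2$ by $2\pi/3$ preserves the gluing. Any $V\in J^*$
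with $\ip{V,u}=1$ satisfies \myref{data} and leads to \myref{rule}.

We build $J$ from three pieces.
\begin{itemize}
\item The lattice $A_2^3$ of $SU(3)^3$. Its dual classes are the
trialities $T\in\Fbf^3$.
\item The rank 10 lattice $K$ orthogonal to $A_2^3$ in the
${\rm spin}(32)/Z_2$ lattice, where $A_2^3$ occupies the first nine
coordinates. Its root system is $D_7$. We label its dual classes by
$\kappa\in\Fbf^3$, so that the ${\rm spin}(32)/Z_2$ lattice is
$T=\kappa$. The $SO(32)$ roots show that $K^*$ has twelve vectors of
norm $2/3$, one for each $\kappa$ with two nonzero entries.
\item The lattice $E=\sqrt3E_6^*$, of minimal norm 4, with
$E^*/E\simeq\Fbf^5$. We use coordinates $(a,b,z)$ with $z\in\Fbf^3$.
The 72 vectors of norm $2/3$ in $E^*=E_6/\sqrt3$ lie one in each of the
72 unit classes.
\end{itemize}
The coordinates can be chosen so that, for $c=(T;\kappa;a,b,z)$,
\beq
\ip{c,c}=\kappa\cdot\kappa-T\cdot T-z\cdot z-2ab .
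\eeq
We write $w=(0,1,-1)$ and $\mu=(1,1,1)$ for trialities, and put
$\ell=(0,1,1)$. Then $\Xi_1,\Xi_2,\Xi_3$ have $T=w+\tau\mu$ with
$\tau=1,-1,0$. The rest of the momentum of a bifundamental has norm
$2/3$, so it lies entirely in $K^*$ or entirely in $E^*$.

{\it Model A.} Adjoin to $A_2^3\oplus K\oplus E$ the null classes
\beq
c(t)=\big(t;\ t+(t\cdot\mu)\mu;\ -t\cdot w,\ 0,\ -(t\cdot\mu)\ell\big),
\qquad t\in\Fbf^3 ,
\eeq
and take $u=(w;0;-1,1,0)$. The classes in $J^*$ are those with
\beq
T=\kappa+(\kappa\cdot\mu+\ell\cdot z)\mu+bw .
\label{TA}
\eeq
For a bifundamental with its remaining momentum in $E^*$, we have
$\kappa=0$, $b=\pm1$ and $a=b(z\cdot z-1)$. Hence
$\ip{c,u}=-b\,z\cdot z$. The twisted states have $b=1$ with two nonzero
entries in $z$, or $b=-1$ with one. Their type is $\tau=b\,\ell\cdot z$.

For a bifundamental with its remaining momentum in $K^*$, \myref{TA}
gives $T\cdot T=\kappa\cdot\kappa+2(\kappa\cdot\mu)^2$. Both $T$ and
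$\kappa$ have two nonzero entries, so $\kappa\cdot\mu=0$ and
$T=\kappa=\pm(w+\tau\mu)$. The condition $\ip{c,u}=1$ selects the upper
sign.

Among the untwisted classes $u+c(t)$, all have $b\neq0$ and only $t=0$
has $\kappa=0$. So the only untwisted bifundamental is $u$ itself.
The results are collected in Table~\ref{tab2}.

The classes $c(t)$ with $t\neq0$ contain no roots. Their $\kappa$ is
nonzero, which disposes of $t=\pm\mu$. For any other $t$ all three
parts are nonzero, and the part in $E^*$ is not a unit. The gauge group
is therefore $SU(3)^3\times SO(14)\times U(1)^9$.

{\it Model B.} Let $\delta=\frac13(0^9,1,1,-2,0^4)$, where exponents
denote repeated entries. Replace $K$ by
$K'=\{P\in K:P\cdot\delta\in\Zbf\}$. This adds a hyperbolic plane with
coordinates $(a',b')$, which contributes $-2a'b'$ to $\ip{c,c}$. We
choose them so that $K^*$ is given by $b'=0$. The twelve short vectors
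of $K^*$ are orthogonal to $\delta$, and have $a'=b'=0$.

Adjoin the mutually orthogonal null classes
\beq
c(t) &=& \big(t;\ t+(t\cdot\mu)\mu;\ 0,\ -t\cdot w,\ -(t\cdot\mu)\ell;\
0,\ t\cdot w\big), \nnn
c_0 &=& (0;\ 0;\ 1,0,0;\ 1,0),
\eeq
where the last two entries are $(a',b')$. Take
$u=(w;0;1,0,e_1;0,0)$, with $e_i$ the standard basis of $\Fbf^3$. The
classes in $J^*$ now satisfy
\beq
b+b'=0, \qquad
T=\kappa+(\kappa\cdot\mu+\ell\cdot z)\mu+(a-a')w .
\label{TB}
\eeq
A bifundamental with its remaining momentum in $E^*$ has $b=0$,
$z\cdot z=1$ and $a=\pm1$. Then $\ip{c,u}=a-z_1$. The twisted states
are $a=1$ with $z=\pm e_2,\pm e_3$, and $a=-1$ with $z=e_1$.

If the remaining momentum lies in $K'^*$, then $b'=0$, so it lies in
$K^*$. The counting is then the same as in Model A. Every untwisted
class has $z_1=1$, and only $u$ has no part in $K'^*$. So $u$ is again
the only untwisted bifundamental.

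\begin{table}
\begin{center}
{\small
\begin{tabular}{lcc}
Sector & Model A & Model B \\
\hline
Untwisted & $3\,\Xi_3$ & $3\,\Xi_3$ \\
Twisted, $K^*$ & $\Xi_1+\Xi_2+\Xi_3$ & $\Xi_1+\Xi_2+\Xi_3$ \\
Twisted, $E^*$ & $5\,\Xi_1+5\,\Xi_2+2\,\Xi_3+2\sum_i\Xi_i^c$ &
$2\,\Xi_1+2\,\Xi_2+\Xi_3^c$ \\
\hline
Total & $6\,(27)+2\,(\overline{27})$ & $3\,(27)+\Xi_3+\Xi_3^c$ \\
\hline
\end{tabular}}
\caption{Complete bifundamental content of the two models.
\label{tab2}}
\end{center}
\end{table}

The enumeration shows that neither model has bifundamentals of any
other kind. By \myref{TA} and \myref{TB}, neither has states charged
under all three factors. The remaining charged states are triplets of a
single $SU(3)$, and anomaly cancellation makes them vector-like under
$SU(3)^3$.

Model B has the minimal spectrum sought in \cite{Giedt}, and it
saturates \myref{main}. Model A has the two Higgs pairs that are
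needed, in complete $E_6$ multiplets, but it has four families. Thus the
restriction to odd $n$ cannot be dropped. These statements concern
the spectra only. We have not analyzed the flat directions of either
model, or the masses of the triplets.

\bfe{Conclusions.}
Three-family trinification at level 1 fails in every $Z_3$ orbifold of
the heterotic string. More Wilson lines, an extended gauge group, a
special point in the Narain moduli space and an asymmetric twist are
all insufficient. In symmetric orbifolds the cause is that chiral
bifundamentals have no conjugates at all. In asymmetric orbifolds
conjugates exist, but two of them are incompatible with a net total of
nine bifundamentals.

The theorem does not cover diagonal embeddings at higher level, such as
the one proposed in \cite{Kim04}, or a hypercharge that involves $U(1)$
factors outside $SU(3)^3$. It is also specific to the $Z_3$ point
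group. Three-family trinification does occur on Calabi--Yau manifolds
\cite{GKMR}, and it would be interesting to find the smallest point
group for which it occurs in an orbifold.

\end{document}
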